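\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ScatFan}{\operatorname{ScatFan}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\a}{\mathbf a}
\renewcommand{\b}{\mathbf b}
\renewcommand{\c}{\mathbf c}
\renewcommand{\d}{\mathbf d}
\renewcommand{\k}{\mathbf k}
\renewcommand{\v}{\mathbf v}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathbf g}
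\newcommand{\w}{\mathbf w}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}

\title[Dominance in acyclic finite type]{Dominance in acyclic finite type:\\ folding, freezing and cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose an acyclic exchange matrix $B$ of finite type dominates an exchange matrix $B'$.
Reading and Viel showed that the principal-coefficients cluster algebra for $B'$ embeds in the one for $B$, preserving $\g$-vectors and taking cluster variables to cluster variables.
Their proof goes type by type, using surfaces, orbifolds and a computer.
We give a short proof that treats all types at once.
In suitable coordinates the embedding is the identity map, and after unfolding, dominance amounts to attaching leaves to a forest.
The same construction reproves Reading's finite-type theorems on mutation-linear maps, mutation fans and scattering fans.
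\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
Let $B=[b_{ij}]$ and $B'=[b'_{ij}]$ be $n\times n$ \newword{exchange matrices}, that is, skew-symmetrizable matrices with integer entries.
Then $B$ \newword{dominates} $B'$ if every $b'_{ij}$ lies weakly between $0$ and $b_{ij}$.
Reading \cite{dominance} identified four phenomena that tend to accompany dominance.
All four occur when $B$ is acyclic and of finite type, and the purpose of this paper is to prove this by one short argument.
We begin with the phenomenon whose known proof is the longest.

\subsection{Ring homomorphisms between cluster algebras}
Let $\A_\bullet(B)$ be the cluster algebra with principal coefficients, with initial cluster $\x=(x_1,\ldots,x_n)$ and frozen variables $\y=(y_1,\ldots,y_n)$.
It is the subring of $\integers[\x^{\pm1},\y]$ generated by the $y_k$ and the set $\Var_\bullet(B)$ of cluster variables.
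Write $\b_k$ for column $k$ of $B$ and $\e_k$ for a unit basis vector.
The \newword{$\g$-vector} of a homogeneous element is its degree in the grading with $\deg x_k=\e_k$ and $\deg y_k=-\b_k$.
We use primes for the same objects attached to $B'$.

Suppose $B$ is acyclic and dominates $B'$.
Let $z_k$ be the unique cluster monomial in $\A_\bullet(B)$ with $\g$-vector $\b_k-\b'_k$.
(It is written down in Proposition~\ref{identity}.)
Define a ring homomorphism $\nu_\z:\integers[(\x')^{\pm1},\y']\to\integers[\x^{\pm1},\y]$ by
\[\nu_\z(x'_k)=x_k\qquad\text{and}\qquad\nu_\z(y'_k)=y_kz_k.\]
Our main result is a new proof of \cite[Theorem~1.16]{dominance}, due to Reading and Viel.

\begin{theorem}\label{hom thm}
Let $B$ be an acyclic exchange matrix of finite type that dominates $B'$.
Then $\nu_\z$ restricts to an injective ring homomorphism $\A_\bullet(B')\to\A_\bullet(B)$ that preserves $\g$-vectors and maps $\Var_\bullet(B')$ into $\Var_\bullet(B)$.
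\end{theorem}

The proof has three steps.
First, we unfold $B'$ and $B$ to oriented forests $T'$ and $T$, with $T$ obtained from $T'$ by attaching leaves.
Second, we replace the coordinates $y_k$ by the cluster variables $a_k$ with $\g$-vectors $-\e_k$, so that $\nu_\z$ becomes the identity map.
Third, we check that attaching a leaf only adds to the set of cluster variables, which takes at most one mutation.
Writing $\pi$ for folding, the conclusion is
\begin{equation}\label{chain}
\Var_\bullet(B')=\pi(\Var_\bullet(T'))\subseteq\pi(\Var_\bullet(T))=\Var_\bullet(B).
\end{equation}

The change of coordinates does not require finite type.
As a by-product, we obtain the first part of \cite[Phenomenon~4]{dominance} for all acyclic matrices.

\begin{theorem}\label{acyclic thm}
Let $B$ be any acyclic exchange matrix that dominates $B'$.
Then $\nu_\z$ restricts to an injective ring homomorphism $\A_\bullet(B')\to\A_\bullet(B)$ that preserves $\g$-vectors.
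\end{theorem}

\subsection{Mutation-linear maps and fans}
The same two forests account for the other three phenomena.
The following theorem combines \cite[Theorems~1.1, 1.5 and~1.11]{dominance}.
Definitions are in Section~\ref{fan sec}.

\begin{theorem}\label{fan thm}
Let $B$ be an acyclic exchange matrix of finite type that dominates $B'$.
\begin{enumerate}[\rm(1)]
\item The identity map $\reals^B\to\reals^{B'}$ is mutation-linear.
\item The mutation fan $\F_B$ refines $\F_{B'}$.
\item The scattering fan $\ScatFan(B)$ refines $\ScatFan(B')$.
\end{enumerate}
\end{theorem}

We do not treat the results of \cite{dominance} on resection of general surfaces, nor its results on fans and theta functions for $2\times2$ matrices of infinite type.

\subsection{Related work}
In \cite{dominance}, Theorem~\ref{hom thm} is proved in types A and D by matching exchange relations in triangulated disks, and it is checked by computer for $n\le8$.
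Types B and C are handled with orbifolds in Viel's thesis \cite{Viel}.
(Our description of the thesis, which also studies folding, is taken from \cite{dominance}.)
Theorem~\ref{fan thm} is deduced in \cite{dominance} from a theorem on Cambrian fans that comes out of the study of lattice homomorphisms between weak orders \cite{diagram}.
We know of no other proofs, and we use none of these results.

Most of our ingredients are familiar; the contribution here is the way they are combined.
Folding of cluster algebras is developed by Dupont \cite{Dupont} and in \cite[Section~4.4]{FWZ}, and Proposition~\ref{fold} is known in substance.
We prove it because we need a version with coefficients and without a group action.
The forests are grown in the same way as the universal cover of a graph.
The relations \eqref{xa} appear in work of Yang and Zelevinsky \cite[Theorem~1.5]{YZ}.
The variables $a_k$ are used in \cite{dominance} to describe $z_k$, and $\nu_\z(a'_k)=a_k$ is observed there for $n=2$.
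Baur and Nasr-Isfahani \cite{BN} use such variables, together with the initial cluster, to generate acyclic cluster algebras, and Proposition~\ref{generate} is a variant of their theorem.
Tropical $F$-polynomials are related to the $\g$-vector fans of finite type in \cite{AHL,BM,JLS}.

\medskip\noindent\textbf{Plan for the rest of the paper.}
Section~\ref{fold sec} quotes the standard facts that we need, builds the forests and folds them.
Theorem~\ref{hom thm} is proved in Sections~\ref{coord sec} and~\ref{leaf sec}.
Theorems~\ref{acyclic thm} and~\ref{fan thm} are then proved, independently of each other, in Sections~\ref{beyond sec} and~\ref{fan sec}.

\section{Folding}\label{fold sec}
In this section, we reduce dominance to an inclusion of forests.

\subsection{Background}
Our conventions are those of \cite{ca4}, and $[b]_+$ means $\max(b,0)$.
The extended matrix of a seed consists of an exchange matrix and one \newword{coefficient row} for each frozen variable.
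Mutation at $k$ negates row $k$ and column $k$, and adds
\begin{equation}\label{correction}
[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+
\end{equation}
to every other entry $b_{ij}$.
If $v_i$ is the cluster variable or frozen variable of row $i$, the mutation replaces $v_k$ by $\bigl(\prod_iv_i^{[b_{ik}]_+}+\prod_iv_i^{[-b_{ik}]_+}\bigr)/v_k$.
The initial seed of $\A_\bullet(B)$ has extended matrix $\begin{bsmallmatrix}B\\I\end{bsmallmatrix}$.
Setting all $x_i=1$ in a cluster variable of $\A_\bullet(B)$ gives its \newword{$F$-polynomial}.

The \newword{graph} of $B$ has an edge $i\to k$ when $b_{ik}>0$, and $B$ is \newword{acyclic} if there is no directed cycle.
Thus $k$ is a \newword{sink} if $\b_k\ge0$ and a \newword{source} if $\b_k\le0$.
The quantity \eqref{correction} vanishes unless $b_{ik}$ and $b_{jk}$ have strictly opposite signs, so we have the following lemma.

\begin{lemma}\label{sink}
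Mutation at a sink or source $k$ changes the exchange matrix only by negating row $k$ and column $k$.
If column $k$ of the extended matrix is nonnegative, then the same holds for the extended matrix.
\end{lemma}

We quote three standard results.
The first combines the finite type classification \cite{ca2} with Vinberg's criterion for a Cartan matrix to be of finite type \cite[Theorem~4.3]{Kac}.

\begin{theorem}\label{criterion}
An acyclic exchange matrix $B$ is of finite type if and only if there are positive reals $u_i$ with $\sum_i|b_{ik}|u_i<2u_k$ for every $k$.
In that case, the graph of $B$ is a forest.
\end{theorem}

In particular, being acyclic and of finite type passes to dominated matrices and to principal submatrices.

A seed is \newword{bipartite} if its indices are split into two parts so that every edge goes from the first part to the second.
Its \newword{bipartite belt} consists of the seeds reached by mutating alternately at all indices of one part and at all indices of the other, starting with either part.
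Each of these mutations is at a sink or source.
The second result is \cite[Proposition~11.1(1)]{ca4}.

\begin{theorem}\label{belt}
In finite type, the bipartite belt of any bipartite seed contains every cluster variable.
\end{theorem}

The third result is a special case of the separation formula.

\begin{theorem}\label{specialize}
Consider a seed whose exchange matrix $B$ is acyclic and of finite type and whose coefficient rows are nonnegative.
Let $p_k$ be the monomial in the frozen variables whose exponents are column $k$ of the coefficient rows.
Then the cluster variables reachable from this seed are obtained from those of $\A_\bullet(B)$ by substituting the seed's cluster for $\x$ and $p_k$ for $y_k$.
\end{theorem}

Indeed, \cite[Theorem~3.7]{ca4} says this up to division by the tropical evaluation of an $F$-polynomial at $p_1,\ldots,p_n$.
That evaluation is $1$, because the $p_k$ have nonnegative exponents and $F$-polynomials have constant term $1$ \cite[Corollary~1.13]{YZ}.

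\subsection{Covers}
\begin{definition}
Let $T=[t_{qr}]$ be a skew-symmetric matrix with entries in $\{0,\pm1\}$, and let $\pi$ be a surjection from its indices to the indices of $B$.
We call $\pi(q)$ the \newword{label} of $q$.
We say that $T$ \newword{covers} $B$ if, for all $r$ and $i$, the entries $t_{qr}$ with $\pi(q)=i$ weakly agree in sign and sum to $b_{i\pi(r)}$.
\end{definition}

\begin{proposition}\label{forests}
Suppose $B$ is acyclic and of finite type and dominates $B'$.
Then $B'$ and $B$ have covers $T'$ and $T$, both acyclic and of finite type, such that the labeled graph of $T$ is obtained from that of $T'$ by attaching leaves one at a time.
\end{proposition}
\begin{proof}
Call a forest with vertices labeled by $1,\ldots,n$ \emph{$B$-admissible} if each vertex labeled $k$ has at most $|b_{ik}|$ neighbors labeled $i$, for all $i$ and $k$.
If some such vertex has fewer, we can attach to it a new leaf labeled $i$.
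The result is still $B$-admissible, because $b_{ik}\ne0$ implies $b_{ki}\ne0$.
Start with $n$ isolated vertices, one with each label.
Attach leaves according to $B'$ for as long as possible, and then according to $B$ for as long as possible.
By dominance, the forest is $B$-admissible throughout.

Give each vertex $q$ the value $u_{\pi(q)}$ from Theorem~\ref{criterion}.
By admissibility, the values of the neighbors of $q$ sum to less than $2u_{\pi(q)}$.
The values along any path therefore form a strictly concave sequence, in which no value occurs more than twice.
So paths have at most $2n$ vertices.
Since degrees are bounded and there are $n$ components, both phases of the construction terminate.

In the final forest, set $t_{qr}=\sgn(b_{\pi(q)\pi(r)})$ if $q$ and $r$ are adjacent and $t_{qr}=0$ otherwise.
This defines a cover $T$ of $B$.
Its restriction $T'$ to the vertices present after the first phase is a cover of $B'$.
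Both are acyclic, and the values $u_{\pi(q)}$ show, by Theorem~\ref{criterion}, that both are of finite type.
\end{proof}

\begin{proposition}\label{fold}
Suppose $T$ covers $B$, with both acyclic and of finite type.
Then the substitution $x_q\mapsto x_{\pi(q)}$, $y_q\mapsto y_{\pi(q)}$ maps $\Var_\bullet(T)$ onto $\Var_\bullet(B)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{specialize}, substituting $y_q\mapsto y_{\pi(q)}$ turns $\Var_\bullet(T)$ into the set of cluster variables reachable from the seed with exchange matrix $T$, frozen variables $y_1,\ldots,y_n$, and $p_q=y_{\pi(q)}$.
Call this seed and its mutations \emph{upper} seeds, and call the seeds of $\A_\bullet(B)$ \emph{lower} seeds.
An upper seed \emph{lies over} a lower seed if:
\begin{enumerate}[(i)]
\item the upper exchange matrix $[t_{qr}]$ covers the lower exchange matrix $[b_{ij}]$;
\item for each $q$, column $q$ of the upper coefficient rows equals column $\pi(q)$ of the lower coefficient rows; and
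\item for each $r$, the substitution $x_q\mapsto x_{\pi(q)}$ takes the upper cluster variable in position $r$ to the lower cluster variable in position $\pi(r)$.
\end{enumerate}
These conditions hold for the initial seeds.
We claim that they persist when we mutate the lower seed at a sink or source $k$ and the upper seed at every $r\in\pi^{-1}(k)$.

By (i), the indices in $\pi^{-1}(k)$ are sinks or sources and are pairwise non-adjacent.
Hence mutating at one of them does not affect the row, column or exchange relation of another.
Lemma~\ref{sink} shows that (i) persists.
Conditions (i)--(iii) say that the substitution takes the exchange relation at each $r\in\pi^{-1}(k)$ to the exchange relation at $k$, so (iii) persists.
For (ii), let $(c_j)$ be a lower coefficient row, so that the matching upper row is $(c_{\pi(q)})$.
The entries labeled $k$ are negated in both.
If $\pi(q)=j\ne k$, then the upper entry in position $q$ increases by
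\[\sum_{r\in\pi^{-1}(k)}\bigl([c_k]_+[t_{rq}]_+-[-c_k]_+[-t_{rq}]_+\bigr)=[c_k]_+[b_{kj}]_+-[-c_k]_+[-b_{kj}]_+,\]
and this is also the increase in $c_j$.
The claim is proved.

Any two orientations of a forest are related by reversals at sinks and sources \cite[Theorem~1.2]{BGP}.
So a sequence of the mutations just considered makes the lower seed bipartite.
The upper seed is then bipartite too, its parts being the preimages of the lower parts.
By the claim, each seed of the upper bipartite belt lies over the corresponding seed of the lower belt.
Theorem~\ref{belt}, condition (iii) and the surjectivity of $\pi$ complete the proof.
\end{proof}

\section{Morphisms of cluster algebras}\label{hom sec}
In this section, we prove Theorem~\ref{hom thm} and then Theorem~\ref{acyclic thm}.

\subsection{A common ambient ring}\label{coord sec}
Let $\Lambda$ be the ring of integer Laurent polynomials in indeterminates $x_1,\ldots,x_n,a_1,\ldots,a_n$, graded by $\deg x_i=\e_i$ and $\deg a_i=-\e_i$.
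For $\v\in\integers^n$, let
\[m(\v)=\prod_ix_i^{[v_i]_+}a_i^{[-v_i]_+},\]
a monomial of degree $\v$.
Given an acyclic exchange matrix $B$, \emph{define} elements $y^B_k\in\Lambda$ by
\begin{equation}\label{xa}
x_ka_k=1+y^B_k\,m(\b_k).
\end{equation}

Number the indices so that $b_{ik}\ge0$ for $i<k$.
Then $m(\b_k)$ involves only the $x_i$ with $i<k$ and the $a_i$ with $i>k$.
Thus \eqref{xa} can be solved for $a_n,\ldots,a_1$, in that order, in terms of $\x$ and $\y^B$.
So the $2n$ elements $\x,\y^B$ generate the field $\rationals(\x,\a)$ and are algebraically independent.
We take them as the initial cluster and frozen variables of $\A_\bullet(B)$, and thereby realize $\A_\bullet(B)$ as a subring of $\Lambda$.
This realization does not depend on the numbering.
Since $\deg y_k^B=-\b_k$, degree in $\Lambda$ agrees with $\g$-vector.

\begin{lemma}\label{clusters}
With this numbering, $(x_1,\ldots,x_k,a_{k+1},\ldots,a_n)$ is a cluster of $\A_\bullet(B)$ for each $k=0,\ldots,n$.
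\end{lemma}
\begin{proof}
Mutate at $n,n-1,\ldots,1$.
By induction and Lemma~\ref{sink}, just before the mutation at $k$, column $k$ of the extended matrix is $(|b_{1k}|,\ldots,|b_{nk}|)$ followed by $\e_k$.
This column is nonnegative, and its exchange relation is \eqref{xa}.
\end{proof}

\begin{proposition}\label{identity}
Suppose $B$ is acyclic and dominates $B'$, and realize both cluster algebras in $\Lambda$.
Then $z_k=m(\b_k-\b'_k)$, and $\nu_\z$ is a restriction of the identity map of $\Lambda$.
In particular, $\nu_\z$ is injective and preserves $\g$-vectors.
\end{proposition}
\begin{proof}
By dominance, $m(\b_k)=m(\b'_k)\,m(\b_k-\b'_k)$.
Thus $m(\b_k-\b'_k)$ divides $m(\b_k)$, and so it is a monomial in one of the clusters of Lemma~\ref{clusters}.
Its $\g$-vector is $\b_k-\b'_k$, so it is $z_k$.
Comparing \eqref{xa} for $B$ and for $B'$ gives $y_k^{B'}=y_k^Bz_k$.
\end{proof}

\subsection{Acyclic finite type}\label{leaf sec}
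The ambient ring for a principal submatrix of $B$ is the subring of $\Lambda$ that omits the variables $x_i$ and $a_i$ for the deleted indices $i$.

\begin{lemma}\label{leaf}
Suppose $B$ is acyclic and of finite type, and $B^\circ$ is obtained from $B$ by deleting the row and column of a sink or source $\ell$.
Then $\Var_\bullet(B^\circ)\subseteq\Var_\bullet(B)$ as subsets of $\Lambda$.
\end{lemma}
\begin{proof}
For $k\neq\ell$, equation \eqref{xa} gives
\[y_k^{B^\circ}=\begin{cases}y_k^B\,x_\ell^{|b_{\ell k}|}&\text{if $\ell$ is a source,}\\[2pt] y_k^B\,a_\ell^{|b_{\ell k}|}&\text{if $\ell$ is a sink.}\end{cases}\]
If $\ell$ is a source, freeze $x_\ell$ in the initial seed of $\A_\bullet(B)$.
(That is, delete column $\ell$ and regard row $\ell$ as a coefficient row.)
If $\ell$ is a sink, first mutate at $\ell$.
By Lemma~\ref{sink} and \eqref{xa}, this negates row and column $\ell$ and replaces $x_\ell$ by $a_\ell$.
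Then freeze $a_\ell$.

In both cases, we obtain a seed with cluster $(x_k:k\ne\ell)$, exchange matrix $B^\circ$, nonnegative coefficient rows, and $p_k=y_k^{B^\circ}$.
The cluster variables reachable from it belong to $\Var_\bullet(B)$.
By Theorem~\ref{specialize}, they are exactly the elements of $\Var_\bullet(B^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom thm}]
Take $T'$ and $T$ from Proposition~\ref{forests}.
A leaf is a sink or a source, so applying Lemma~\ref{leaf} once for each attached leaf gives $\Var_\bullet(T')\subseteq\Var_\bullet(T)$.

Let $\pi$ also denote the homomorphism from the ambient ring for $T$ to $\Lambda$ given by $x_q\mapsto x_{\pi(q)}$ and $a_q\mapsto a_{\pi(q)}$.
Because $T$ covers $B$, this map takes the monomial $m$ of column $q$ of $T$ to $m(\b_{\pi(q)})$.
Thus $\pi(y_q^T)=y^B_{\pi(q)}$ by \eqref{xa}.
In the same way, $\pi(y_q^{T'})=y^{B'}_{\pi(q)}$.
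So the single map $\pi$ restricts to the substitution of Proposition~\ref{fold} for both covers, and \eqref{chain} follows.

The remaining generators $y_k^{B'}=y_k^Bz_k$ of $\A_\bullet(B')$ also lie in $\A_\bullet(B)$.
Hence $\A_\bullet(B')\subseteq\A_\bullet(B)$, and by Proposition~\ref{identity} this inclusion is $\nu_\z$, which is injective and preserves $\g$-vectors.
\end{proof}

\begin{example}
Let $B'=\begin{bsmallmatrix*}[r]0&1\\-1&0\end{bsmallmatrix*}$ and $B=\begin{bsmallmatrix*}[r]0&1\\-2&0\end{bsmallmatrix*}$.
Writing labels for vertices, $T'$ is two copies of $1\to2$ and $T$ is two copies of $2\leftarrow1\to2$.
The cluster variables for $B'$ are $x_1,x_2,a_1,a_2$ and
\[\frac{y_1^{B'}+x_2}{x_1}=\frac{x_1a_1+x_2a_2-1}{x_1a_2}=\frac{a_1+y_2^B}{a_2}.\]
The left side comes from mutating at $1$ in $\A_\bullet(B')$, and the right side comes from mutating at $2,1,2$ in $\A_\bullet(B)$.
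\end{example}

\subsection{Beyond finite type}\label{beyond sec}
When $B$ is a $2\times2$ matrix of affine type, $\nu_\z$ can take a cluster variable to an element that is not one \cite[Section~5.2]{dominance}.
The rest of Theorem~\ref{hom thm} survives because of the following proposition.

\begin{proposition}\label{generate}
If $B$ is acyclic, then $\A_\bullet(B)=\integers[\x,\a,\y^B]$.
\end{proposition}
\begin{proof}
Write $\y$ for $\y^B$ and $R$ for $\integers[\x,\a,\y]$.
Lemma~\ref{clusters} gives $R\subseteq\A_\bullet(B)$.
If $b_{ik}<0$, then $x_k$ divides $m(\b_i)$, so $x_ia_i\equiv1$ modulo $x_kR$.
Multiplying \eqref{xa} by $\prod_ix_i^{[-b_{ik}]_+}$, we see that $\prod_ix_i^{[-b_{ik}]_+}+y_k\prod_ix_i^{[b_{ik}]_+}$ is in $x_kR$.
Thus $R$ contains the $n$ cluster variables that are one mutation away from the initial seed.
For an acyclic seed, these variables and $\x$ generate the cluster algebra over $\integers[\y^{\pm1}]$ \cite[Theorem~1.20]{ca3}.
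So $\A_\bullet(B)\subseteq R[\y^{-1}]$.

Number the indices as in Section~\ref{coord sec}, and give $x_k$, $a_k$ and $y_k$ the weights $N^k$, $N^{n+1-k}$ and $0$.
For large $N$, replacing $x_ka_k$ by the right side of \eqref{xa} lowers weight.
So any $f\in\A_\bullet(B)$ is an integer combination of elements $\y^\d m(\v)$ with $\d,\v\in\integers^n$.
Expanded in $\x$ and $\y$, such an element is $\y^\d\x^\v$ plus terms whose $\y$-exponent is greater than $\d$ in the componentwise order.
If some $\d$ with a negative entry occurred, then for a minimal such $\d$ the term $\y^\d\x^\v$ would not cancel, contradicting $f\in\integers[\x^{\pm1},\y]$.
Hence $f\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic thm}]
By Proposition~\ref{generate}, $\A_\bullet(B')$ is generated by the $x_k$, the $a_k$ and the $y_k^{B'}=y_k^Bz_k$, all of which lie in $\A_\bullet(B)$.
Apply Proposition~\ref{identity}.
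\end{proof}

\section{Mutation-linear maps and refinement of fans}\label{fan sec}
In this section, we derive Theorem~\ref{fan thm} from an inclusion of sets of $F$-polynomials.
We return to treating the $y_k$ as indeterminates, and we use the same ones for $B$ and $B'$.

\subsection{\texorpdfstring{$F$}{F}-polynomials}
\begin{proposition}\label{F incl}
If $B$ is acyclic and of finite type and dominates $B'$, then every $F$-polynomial for $B'$ is an $F$-polynomial for $B$.
\end{proposition}
\begin{proof}
Take $T'$ and $T$ from Proposition~\ref{forests}, and mutate the initial seed of $\A_\bullet(T)$ only at indices of $T'$.
For $q$ outside $T'$, the variable $x_q$ is never exchanged and $y_q$ never enters an exchange relation.
Setting these $x_q$ to $1$ therefore gives the exchange relations of $\A_\bullet(T')$.
So every $F$-polynomial for $T'$ is an $F$-polynomial for $T$.
By Proposition~\ref{fold}, the substitution $y_q\mapsto y_{\pi(q)}$ maps the $F$-polynomials for $T'$ and $T$ onto those for $B'$ and $B$, respectively.
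\end{proof}

\subsection{Coherent relations}
We recall some notions from \cite{universal,dominance}.
For a sequence $\k$ of indices and $\v\in\reals^n$, let $\eta^B_\k(\v)$ be the result of placing $\v$ under $B$ as a coefficient row and mutating along $\k$.
Let $V(B)$ be the real span of the functions
\[\v\mapsto\eta^B_\k(\v)_j\qquad\text{and}\qquad\v\mapsto\min(\eta^B_\k(\v)_j,0)\]
for all $\k$ and $j$.
A finite formal sum $\sum_sc_s\v_s$ is a \newword{$B$-coherent} relation if $\sum_sc_s\varphi(\v_s)=0$ for all $\varphi\in V(B)$.
The identity map $\reals^B\to\reals^{B'}$ is \newword{mutation-linear} if every $B$-coherent relation is $B'$-coherent.

An $F$-polynomial is a subtraction-free expression in $\y$, so it can be evaluated at $\y=\v$ in the semifield $(\reals,\min,+)$.
We call the resulting function of $\v$ a \newword{tropical $F$-polynomial}.

\begin{proposition}\label{span}
For any exchange matrix $B$, the space $V(B)$ is spanned by the linear functions and the tropical $F$-polynomials for $B$.
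\end{proposition}
\begin{proof}
Consider the seed of $\A_\bullet(B)$ reached along $\k$.
Let $[\hat b_{ij}]$ be its exchange matrix, $\c_j$ column $j$ of its coefficient rows, and $f_1,\ldots,f_n$ its tropical $F$-polynomials.
Let $f_j^*$ be the one that replaces $f_j$ on mutating at $j$.
Mutation of a coefficient row is $Y$-seed mutation in $(\reals,\min,+)$.
So the expression of $Y$-variables in terms of $F$-polynomials \cite[Proposition~3.13]{ca4} reads
\begin{equation}\label{Y}
\eta^B_\k(\v)_j=\c_j\cdot\v+\sum_i\hat b_{ij}f_i(\v).
\end{equation}
The exchange relation at $j$ writes $f_j+f_j^*$ as the minimum of two terms whose difference is the right side of \eqref{Y}.
Therefore
\begin{equation}\label{X}
f_j(\v)+f^*_j(\v)=\min(\eta^B_\k(\v)_j,0)+[-\c_j]_+\cdot\v+\sum_i[-\hat b_{ij}]_+f_i(\v).
\end{equation}
Equations \eqref{Y} and \eqref{X} show that $V(B)$ is contained in the stated span.
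Conversely, the empty sequence shows that $V(B)$ contains the linear functions, and the initial $f_i$ are zero.
By \eqref{X} and induction on the length of $\k$, every tropical $F$-polynomial is in $V(B)$.
\end{proof}

\subsection{Refinement}
Call a subset of $\reals^n$ \newword{$B$-sign-coherent} if there are no $\v,\w$ in the subset and no $\k,j$ for which $\eta^B_\k(\v)_j$ and $\eta^B_\k(\w)_j$ have strictly opposite signs.
All we need to know about the mutation fan $\F_B$ is that a set lies in one of its cones if and only if the set is $B$-sign-coherent \cite[Proposition~5.30]{universal}.
The passage from (1) to (2) below is essentially the one in \cite[Section~2.3]{dominance}.

\begin{proof}[Proof of Theorem~\ref{fan thm}]
Propositions~\ref{F incl} and~\ref{span} give $V(B')\subseteq V(B)$, and (1) follows.

For (2), let $\v$ and $\w$ lie in a cone of $\F_B$.
A single mutation at $k$ is linear on each of the halfspaces $v_k\ge0$ and $v_k\le0$.
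By sign-coherence and induction, $\eta^B_\k(\v+\w)=\eta^B_\k(\v)+\eta^B_\k(\w)$ for every $\k$.
Also, for real $s$ and $t$, we have $\min(s+t,0)=\min(s,0)+\min(t,0)$ if and only if $s$ and $t$ do not have strictly opposite signs.
Thus $\varphi(\v+\w)=\varphi(\v)+\varphi(\w)$ for all $\varphi\in V(B)$, and in particular for all $\varphi\in V(B')$.
The same fact about minima now shows that $\{\v,\w\}$ is $B'$-sign-coherent.
So each cone of $\F_B$ is $B'$-sign-coherent and lies in a cone of $\F_{B'}$.

Finally, for a matrix of finite type, the scattering fan and the mutation fan are equal, both being the $\g$-vector fan of the transposed matrix.
(See \cite[Section~10]{universal} and \cite[Section~4]{scatfan}.)
Since $B$ and $B'$ are both of finite type, (3) follows from (2).
\end{proof}

\end{document}
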